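\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ra}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\udl}{\underline}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A modular Riemann-Roch theorem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

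\subsection{Galois modules of positive twists}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group acting on a projective $k$-scheme $X$, and let $\pi:X\ra Y=X/G$ be the quotient. Given a coherent $G$-sheaf $\F$ on $X$, we want to decompose into indecomposables the representations $H^0(X,\F\otimes\pi^*\M)$, where $\M$ is a sufficiently positive invertible sheaf on $Y$.

The model is a theorem of N.~Borne (\cite{Bo}, Theorem 1.1). Suppose that $X$ is a smooth curve, that the action is faithful with normal stabilizers, and that the $p$-Sylows of $G$ are cyclic. Then for $\deg\M\geq\deg\N\gg0$,
\begin{equation}\label{borne}
H^0(X,\pi^*\M)\simeq H^0(X,\pi^*\N)\oplus k[G]^{\oplus\deg\M-\deg\N}.
\end{equation}
We extend this theorem to all finite groups, all coherent sheaves and all dimensions.

\subsection{The role of finiteness conditions}

Cyclic $p$-Sylows are assumed in \cite{Bo} because $k[G]$ then has only finitely many indecomposable modules. Under this assumption the theory for curves, which goes back to S.~Nakajima \cite{Na}, has been completed in \cite{BCK} and \cite{BW}. For other groups acting on curves, see \cite{Ko} and \cite{Ga1}.

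In higher dimension, decompositions are known in situations where only finitely many indecomposables occur as $\M$ runs through the powers $\M_0^{\otimes n}$ of an ample sheaf. D.~Karagueuzian and P.~Symonds \cite{KS} proved this finiteness for projective spaces over finite fields. F.~Bleher and T.~Chinburg proved it when the wild ramification locus is finite and, for $\F=\OO_X$ and suitable $\M_0$, on $\mathbb P^3$ and on acyclic surfaces (\cite{BC}, Corollary 1.10 and Theorem 1.11). It is known to fail in general, see \cite{Sy1}, \cite{Sy2}.

Two results require no finiteness. First, Symonds \cite{Sy2} shows that the multiplicity of each fixed indecomposable is the Hilbert function of a finite graded module. This does not control the summands which change with $n$. Second, the non-projective part has dimension $O(n^f)$, where $f$ is the dimension of the wild ramification locus (\cite{BC}, Theorem 1.9). Hence $O(n^f)$ summands lie outside a fixed finite list, and we know of no better general bound in the literature.

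\subsection{Modular Riemann-Roch: main results}

Fix a very ample sheaf $\OO_Y(1)$. We write $\M\geq n$ when $\M(-n)$ is nef, and ``for $\M\gg0$'' means ``for some $n$ and all $\M\geq n$''. To each indecomposable $k[G]$-module $W$ we attach a coherent \emph{multiplicity sheaf} $\mc S_W(\F)$ on $Y$ (Definition \ref{mult}), the sheaf version of the module of Symonds.

Let $Z\subset Y$ be the closed set of orbits whose stabilizers have \emph{non-cyclic} $p$-Sylows, and put $e=\dim Z$, with $\dim\varnothing=-1$. We have $e\leq f$, and $Z$ is empty under the hypotheses of \cite{Bo}. Formula \eqref{borne} generalizes as follows.

\begin{thm}\label{A}
Let $\F$ be a coherent $G$-sheaf on $X$. There is a closed subscheme $Z'$ of $Y$, with support in $Z$, such that for all $\M,\N\gg0$ with $\M_{|Z'}\simeq\N_{|Z'}$,
$$H^0(X,\F\otimes\pi^*\M)\simeq H^0(X,\F\otimes\pi^*\N)\oplus\bigoplus_W W^{\oplus\chi(\mc S_W(\F)\otimes\M)-\chi(\mc S_W(\F)\otimes\N)}.$$
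Here $W$ runs through the finitely many indecomposables with cyclic vertex, and terms with a negative exponent are to be moved to the left.
\end{thm}

For a faithful action on a curve the condition on $Z'$ is automatic, and one recovers \eqref{borne} (Corollary \ref{curves}). Our main result gives the decomposition itself.

\begin{thm}\label{B}
Let $\F$ be a coherent $G$-sheaf on $X$. There are integers $a,b,c$, with $a$ depending only on $\dim X$, and a coherent sheaf $\mc T$ on $Y$ of dimension at most $e-1$ (zero if $e\leq0$), with the following properties.

(i) For all integers $D\geq b$ and all $\M\geq cD^a$,
$$H^0(X,\F\otimes\pi^*\M)\simeq\bigoplus_{\dim W\leq D}W^{\oplus\chi(\mc S_W(\F)\otimes\M)}\ \oplus\ R_1\oplus\cdots\oplus R_s,$$
where the $R_i$ are indecomposable of dimension $>D$, and
$$s\leq\chi(\mc T\otimes\M).$$
For each $D$, only finitely many $W$ of dimension $\leq D$ have $\mc S_W(\F)\neq0$.

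(ii) Suppose that $e\leq1$, as for every faithful action on an integral surface. Then only finitely many $\mc S_W(\F)$ are nonzero, and for $n$ large and all $\M\geq n$,
$$H^0(X,\F\otimes\pi^*\M)\simeq\bigoplus_{W}W^{\oplus\chi(\mc S_W(\F)\otimes\M)}\ \oplus\ R_1\oplus\cdots\oplus R_s,$$
where $s$ is bounded independently of $\M$, and the $R_i$ are indecomposable of dimension $>n/c$.
\end{thm}

Both theorems are proved in \S\ref{proofs}. For $\M=\OO_Y(n)$, finitely many Euler characteristics thus account for all the summands but $O(n^{e-1})$. This exponent is optimal, for every group not covered by Borne's hypothesis.

\begin{thm}\label{C}
Suppose that the $p$-Sylows of $G$ are not cyclic, and let $e\geq1$. There are a smooth connected projective variety $X$ of dimension $e+1$ with a faithful action of $G$, a very ample sheaf $\OO_Y(1)$ and a constant $c>0$ such that, for all large $n$, the module $H^0(X,\pi^*\OO_Y(n))$ has at least $n^{e-1}/c$ indecomposable summands of dimension $>n/c$.
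\end{thm}

\noindent (See \S\ref{optimal}. Summands are always counted with multiplicity.)

We do not classify the $R_i$, and no numerical formula can describe them: already on a ruled surface, one of them may determine the restriction of $\M$ to an elliptic curve (\S\ref{moduli}). We do not know the best value of $a$. However, part (ii) fails for $e=2$, and one cannot take $a=1$ in general (\S\ref{range}).

\subsection{Modular Riemann-Roch: method}

Section \ref{S2} defines the multiplicity sheaves and makes the Riemann-Roch formula for the multiplicity of $W$ effective in $\dim W$. Section \ref{S3} shows that, apart from the summands with cyclic vertex, the modules are controlled by a fixed thickening of $Z$. The argument uses relative traces, in the spirit of Maranda's theorem on lattices.

Section \ref{S4} contains the main step. Every large indecomposable admits a morphism to a fixed module which does not factor through generic fibres of the sheaf. On the other hand, such morphisms out of the space of sections are measured by a sheaf of smaller dimension. The applications and examples are in Section \ref{S5}.

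\section{Multiplicity sheaves following Auslander and Symonds}\label{S2}

\subsection{Notations}

Modules are finite dimensional unless otherwise stated. The dimension of a sheaf is that of its support. A \emph{family} is a coherent sheaf $\E$ on $Y$ with an $\OO_Y$-linear action of $G$, and we put
$$V_\M(\E)=H^0(Y,\E\otimes\M).$$
Thus $V_\M(\pi_*\F)=H^0(X,\F\otimes\pi^*\M)$. For a module $U$ we set, as in \cite{Bo}, $\udl\E(U)=(U^\vee\otimes_k\E)^G$. This is the kernel of
$$\delta_U=(g-1)_{g\in G}:U^\vee\otimes\E\ra\bigoplus_{g\in G}U^\vee\otimes\E,$$
and $H^0(Y,\udl\E(U)\otimes\M)=\Hom_G(U,V_\M(\E))$.

We use constantly Fujita's vanishing theorem (\cite{Fu}, \S5, or \cite{Ke}, Theorem 1.5): for every coherent sheaf $\mc G$ on $Y$, one has $H^i(Y,\mc G\otimes\M)=0$ for $i>0$ and $\M\gg0$.

\subsection{Definition}

Every indecomposable $W$ has minimal almost split morphisms $W^-\ra W$ and $W\ra W^+$ (\cite{ARS}, Chapter V). A morphism to $W$ factors through $W^-$ if and only if it is not a split epimorphism. A morphism from $W$ factors through $W^+$ if and only if it is not a split monomorphism.

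The module $W^+$ is $W/{\rm soc}\,W$ if $W$ is projective, and an extension of the Heller translate $\Omega^{-2}W$ by $W$ otherwise. Hence $\dim W^+\leq(\#G)^2\dim W$. As $k$ is algebraically closed, the multiplicity of $W$ as a summand of a module $V$ is
\begin{equation}\label{multV}
\dim\coker\big(\Hom_G(W^+,V)\ra\Hom_G(W,V)\big).
\end{equation}

\begin{defi}\label{mult}
The \emph{multiplicity sheaf} of $W$ in a family $\E$ is
$$\mc S_W(\E)=\coker\big(\udl\E(W^+)\ra\udl\E(W)\big).$$
For a coherent $G$-sheaf $\F$ on $X$ we put $\mc S_W(\F)=\mc S_W(\pi_*\F)$.
\end{defi}

\subsection{Bounds on regularity}

Define $a_0=0$ and $a_d=1+da_{d-1}$, so that $a_1=1$. The next proof is Mumford's argument (\cite{Mu}, Lecture 14), keeping track of the constants.

\begin{lem}\label{reg}
There are constants $c_d$ with the following property. Let $\varphi:\mc A\ra\mc B$ be a morphism of $0$-regular coherent sheaves of dimension $\leq d$ on a projective space, and let $h\geq\max(1,h^0(\mc B))$ be an integer. Then $\mc K=\ker\varphi$ is $c_dh^{a_d}$-regular.
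\end{lem}

\begin{proof}
We can take $c_0=1$. Let $d\geq1$, and choose a hyperplane $H$ containing no associated point of $\mc A$, $\mc B$ or $\coker\varphi$. Then $\mc K_{|H}=\ker\varphi_{|H}$, the sheaves $\mc A_{|H}$ and $\mc B_{|H}$ are $0$-regular, and $h^0(\mc B_{|H})\leq h$. By induction, $\mc K_{|H}$ is $m$-regular for $m=c_{d-1}h^{a_{d-1}}$. Successive hyperplane sections also give $h^0(\mc B(n))\leq h\binom{n+d}{d}$ for $n\geq0$.

The sequence $0\ra\mc K(-1)\ra\mc K\ra\mc K_{|H}\ra0$ and Serre vanishing show that $H^i(\mc K(n))=0$ for $i\geq2$ and $n\geq m-i$. For $n\geq m$, the map $H^1(\mc K(n-1))\ra H^1(\mc K(n))$ is onto. If it is bijective, then $H^0(\mc K(n))\ra H^0(\mc K_{|H}(n))$ is onto. By regularity of $\mc K_{|H}$ the same then holds in all higher degrees, which forces $H^1(\mc K(n-1))=0$. So $h^1(\mc K(n))$ decreases strictly for $n\geq m-1$ until it vanishes. Finally
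$$h^1(\mc K(m-1))\leq h^0(\mc B(m-1))\leq hm^d.$$
Hence $\mc K$ is $(m+hm^d)$-regular, and we can take $c_d=2c_{d-1}^d$.
\end{proof}

\begin{lem}\label{fujita}
There is a constant $c$ such that $H^i(Y,\mc G\otimes\M)=0$ for all $i>0$, all $r$-regular coherent sheaves $\mc G$ on $Y$, and all $\M\geq r+c$.
\end{lem}

\begin{proof}
We use the resolution of \cite{Ar}, \S3. Let $\OO_Y$ be $\rho$-regular, with $\rho\geq1$. The map $H^0(\mc G(r))\otimes\OO_Y(-r)\ra\mc G$ is onto, and so are the maps it induces on sections in degrees $\geq r$. Its kernel is therefore $(r+\rho)$-regular. Iterating, we resolve $\mc G$ by direct sums of the sheaves $\OO_Y(-r-j\rho)$, where $j\geq0$ is the homological degree. Only the terms with $j\leq\dim Y$ matter, and we conclude by Fujita's theorem for $\OO_Y$.
\end{proof}

\subsection{Riemann-Roch formula for a multiplicity}

\begin{prop}\label{RR}
Let $\E$ be a family of dimension $\leq d$.

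(i) There is a constant $c$ such that for every indecomposable $W$ and every $\M\geq c(\dim W)^{a_d}$, the multiplicity of $W$ in $V_\M(\E)$ is $\chi(\mc S_W(\E)\otimes\M)$.

(ii) For each $D$, only finitely many $W$ of dimension $\leq D$ have $\mc S_W(\E)\neq0$.
\end{prop}

\begin{proof}
(i) Put $w=\dim W$ and consider the exact sequence
$$0\ra\mc K\ra\udl\E(W^+)\ra\udl\E(W)\ra\mc S_W(\E)\ra0.$$
Each of the first three terms is the kernel of a morphism between direct sums of $O(w)$ copies of $\E$. For $\mc K$, this morphism has as components $\delta_{W^+}$ and $(W^+)^\vee\otimes\E\ra W^\vee\otimes\E$. By Lemma \ref{reg}, applied after a fixed twist, the three terms have regularity $O(w^{a_d})$. By Lemma \ref{fujita} their twists by $\M$ have no higher cohomology for $\M\geq cw^{a_d}$. Then $\mc S_W(\E)\otimes\M$ has no higher cohomology either, and the twisted sequence is exact on global sections. We conclude by \eqref{multV}.

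(ii) If $\mc S_W(\E)\neq0$, its Hilbert polynomial has at most $d$ roots. So $W$ is a summand of one of the $d+1$ modules $V_{\OO_Y(n)}(\E)$ with $cD^{a_d}\leq n\leq cD^{a_d}+d$.
\end{proof}

\section{Reduction to the non-cyclic locus}\label{S3}

\subsection{Relative traces}

For a subgroup $H$ of $G$, let $J_H\subset\OO_Y$ be the image of the relative trace $\Tr_H^G:(\pi_*\OO_X)^H\ra\OO_Y$. It is a coherent ideal. The next Lemma is classical in invariant theory (see \cite{Fl}).

\begin{lem}\label{trace}
Let $x$ be a closed point of $X$. If $H$ contains a $p$-Sylow $P$ of the stabilizer $G_x$, then $J_H$ is the unit ideal at $\pi(x)$.
\end{lem}

\begin{proof}
On an invariant affine neighbourhood of $x$, choose a function equal to $1$ at $x$ and to $0$ on the rest of the orbit. The product $u$ of its $G_x$-conjugates has the same property and is $G_x$-invariant. Then $\Tr_H^G(\Tr_P^Hu)$ takes the value $[G_x:P]\neq0$ at $x$.
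\end{proof}

Let $J$ be the sum of the $J_C$ over all cyclic $p$-subgroups $C$ of $G$, the trivial one included. By the Lemma, $J$ is the unit ideal outside $Z$. Fix $r$ such that all the sheaves $(\pi_*\OO_X)^C(r)$ are globally generated. Then $J(r)$ is generated by sections $t_1,\ldots,t_l$, each of the form $\Tr_C^Gu$ with $u\in H^0(X,\pi^*\OO_Y(r))^C$.

\subsection{Negligible morphisms}

Let $\mc C$ be the set of classes of indecomposables with cyclic vertex, that is, of indecomposable summands of modules induced from cyclic $p$-subgroups. It is finite, since each such subgroup has finitely many indecomposables.

\begin{defi}
A module is \emph{of cyclic type} if all its indecomposable summands are in $\mc C$. A morphism is \emph{negligible} if it factors through a module of cyclic type. We denote by $V^\sharp$ the sum of the terms not in $\mc C$ in a Krull-Schmidt decomposition of $V$.
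\end{defi}

Negligible morphisms form a two-sided ideal. In the rest of this section $\E=\pi_*\F$ for a coherent $G$-sheaf $\F$. If $I$ is a coherent ideal of $\OO_Y$, then $I\E$ and $\E/I\E$ are again of this form.

Multiplication by $t_i=\Tr_C^Gu$ from $V_{\M(-r)}(\E)$ to $V_\M(\E)$ is negligible. Indeed it is the relative trace of multiplication by $u$, so it factors through $\Ind_C^GV_{\M(-r)}(\E)$.

\begin{lem}\label{AR}
Let $I$ be a coherent ideal of $\OO_Y$ and $n\geq0$. There is $n'\geq n$ such that the following holds for $\M\gg0$. For every $A$ of cyclic type and every morphism $A\ra V_\M(\E/I^{n'}\E)$, the induced morphism $A\ra V_\M(\E/I^n\E)$ lifts to $V_\M(\E)$.
\end{lem}

\begin{proof}
As $\mc C$ is finite, it is enough to treat one module $A$. By the Artin-Rees Lemma there is $n'\geq n$ such that
$$\im\delta_A\cap I^{n'}\Big(\bigoplus_gA^\vee\otimes\E\Big)\subset I^n\im\delta_A=\delta_A(A^\vee\otimes I^n\E).$$
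So a local section of $A^\vee\otimes\E$ which is invariant modulo $I^{n'}$ is congruent modulo $I^n$ to an invariant one. The morphism to be lifted is therefore a section of $\mc I\otimes\M$, where $\mc I$ is the image of $\udl\E(A)$ in $A^\vee\otimes\E/I^n\E$. Now apply Fujita's theorem to the kernel of $\udl\E(A)\ra\mc I$.
\end{proof}

\begin{lem}\label{negl}
There is $n$ such that $V_\M(J^n\E)\ra V_\M(\E)$ is negligible for $\M\gg0$.
\end{lem}

\begin{proof}
We prove the statement for all $\F$ with $J$ replaced by $I_i=(t_1,\ldots,t_i)$, by induction on $i$. It is trivial for $I_0=0$.

Put $t=t_i$, and choose $j\geq1$ such that multiplication by $t$ is injective on $\E'=t^{j-1}\E$. The inclusion $V_\M(t^j\E)\ra V_\M(\E')$ is then identified with $t:V_{\M(-r)}(\E')\ra V_\M(\E')$. Hence $V_\M(t^j\E)\ra V_\M(\E)$ is negligible.

Let $j'$ be given by Lemma \ref{AR} for the ideal $(t)$ and the integer $j$, and put $\E''=\E/t^{j'}\E$. By induction there is $m$ such that $V_\M(I_{i-1}^m\E'')\ra V_\M(\E'')$ is negligible for $\M\gg0$. Consider the inclusion
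$$\iota:V_\M(I_i^{m+j'}\E)\ra V_\M(\E).$$
Since $I_i^{m+j'}\subset I_{i-1}^m+(t^{j'})$, its composite with the projection to $V_\M(\E'')$ factors as $\beta\alpha$ through a module $A$ of cyclic type. Lemma \ref{AR} provides $\tilde\beta:A\ra V_\M(\E)$ congruent to $\beta$ modulo $t^j$. Then $\iota-\tilde\beta\alpha$ has its image in $V_\M(t^j\E)$, so it is negligible, and so is $\iota$.
\end{proof}

\begin{lem}\label{lift}
For each $n$ there is $m\geq n$ such that, for $\M\gg0$, the projection $V_\M(\E/J^m\E)\ra V_\M(\E/J^n\E)$ lifts to a $G$-morphism with values in $V_\M(\E)$.
\end{lem}

\begin{proof}
By Lemma \ref{negl} for $J^n\E$, there is $n_1\geq n$ such that $V_\M(J^{n_1}\E)\ra V_\M(J^n\E)$ is negligible for $\M\gg0$. Let $m$ be given by Lemma \ref{AR} for $J$ and $n_1$, and put $U=V_\M(\E/J^m\E)$. For $i\in\{n,n_1\}$ and $\M\gg0$ the sequence
$$0\ra V_\M(J^i\E)\ra V_\M(\E)\ra V_\M(\E/J^i\E)\ra0$$
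is exact. Let $\xi_i\in\Ext^1_G(U,V_\M(J^i\E))$ be its pull-back to $U$. We must show that $\xi_n=0$, and $\xi_n$ is the image of $\xi_{n_1}$ under a negligible morphism.

Let $C$ be a cyclic $p$-subgroup. Lemma \ref{AR}, applied to the counit $\Ind_C^GU\ra U$, shows that $\xi_{n_1}$ restricts to zero on $C$. For any $k[C]$-module $B$, restriction to $C$ is injective on $\Ext^1_G(U,\Ind_C^GB)$, by Shapiro's Lemma. So every morphism to $\Ind_C^GB$ kills $\xi_{n_1}$, and hence so does every negligible morphism.
\end{proof}

\subsection{Localization}

\begin{prop}\label{loc}
There is a closed subscheme $Z'$ of $Y$, with support in $Z$, such that for $\M,\N\gg0$:

(i) $V_\M(\E)^\sharp$ is a direct summand of $V_\M(\E\otimes\OO_{Z'})$;

(ii) if $\M_{|Z'}\simeq\N_{|Z'}$, then $V_\M(\E)^\sharp\simeq V_\N(\E)^\sharp$.
\end{prop}

\begin{proof}
Take $n$ as in Lemma \ref{negl}, then $m$ as in Lemma \ref{lift}, and define $Z'$ by the ideal $J^m$. Let $\rho_\M:V_\M(\E)\ra V_\M(\E/J^m\E)$ be the projection, and $\lambda_\M$ the lift given by Lemma \ref{lift}.

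(i) The image of $1-\lambda_\M\rho_\M$ lies in $V_\M(J^n\E)$, so this morphism factors through a module $A$ of cyclic type. Therefore $V_\M(\E)$ is a direct summand of $V_\M(\E/J^m\E)\oplus A$, and the Krull-Schmidt theorem applies.

(ii) The hypothesis gives an isomorphism $\theta:V_\M(\E/J^m\E)\ra V_\N(\E/J^m\E)$ compatible with reduction modulo $J^n$. Put $\varphi=\lambda_\N\theta\rho_\M$ and $\psi=\lambda_\M\theta^{-1}\rho_\N$. Then $\psi\varphi$ is congruent to $1$ modulo $J^n$, so $1-\psi\varphi$ is negligible. As in (i), $V_\M(\E)^\sharp$ is a direct summand of $V_\N(\E)^\sharp$. The converse holds by symmetry.
\end{proof}

\section{Counting the large summands}\label{S4}

\begin{thm}\label{count}
Let $\E$ be a family of dimension $\leq d$, where $d\geq0$. There are an integer $b$ and a coherent sheaf $\mc T$ on $Y$ of dimension $\leq d-1$ such that, for $\M\gg0$, the module $V_\M(\E)$ has at most $\chi(\mc T\otimes\M)$ indecomposable summands of dimension $>b$.
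\end{thm}

The proof occupies this section. We define an additive function $\nu$ on modules, which is positive on the large indecomposables and small on $V_\M(\E)$.

\subsection{Generic fibres}

Fix an algebraically closed extension $L$ of $k$ of infinite transcendence degree. Let $\eta$ run through the generic points of the $d$-dimensional components of the support of $\E$. Lifting a transcendence basis of the residue field gives a subfield $K_\eta=k(x_1,\ldots,x_d)$ of $\OO_{Y,\eta}$, and the stalk $\E_\eta$ is a finite dimensional $K_\eta[G]$-module. Each $k$-embedding $\sigma:K_\eta\ra L$ defines an $L[G]$-module
$$\E_\sigma=\E_\eta\otimes_{K_\eta,\sigma}L.$$

Let $\mc Q$ be the class of indecomposable $L[G]$-modules which are summands of $L[G]$ or of some $\E_\sigma$. Their dimensions are bounded by an integer $b$.

The group ${\rm Aut}(L/k)$ acts on $L[G]$-modules by twisting the scalars. It fixes the class of $V_L=V\otimes_kL$ for every $k[G]$-module $V$, and it is transitive on the embeddings of each $K_\eta$. Hence it preserves $\mc Q$, with finitely many orbits of isomorphism classes. Choose representatives $Q_1,\ldots,Q_r$ of these orbits, and put
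$$U=Q_1^-\oplus\cdots\oplus Q_r^-.$$

\begin{defi}
For a $k[G]$-module $V$, let $\nu(V)$ be the dimension over $L$ of the quotient of $\Hom_G(V_L,U)$ by the morphisms which factor through a finite direct sum of modules in $\mc Q$.
\end{defi}

Clearly $\nu(V\oplus V')=\nu(V)+\nu(V')$. So Theorem \ref{count} follows from Lemmas \ref{lower} and \ref{upper} below.

\subsection{The lower bound}

The Harada-Sai Lemma says that a composite of $2^b-1$ non-isomorphisms between indecomposables of length $\leq b$ is zero (\cite{ARS}, \S VI.1). We combine it with almost split morphisms, as in the proof of the first Brauer-Thrall conjecture given there.

\begin{lem}\label{lower}
If $W$ is an indecomposable $k[G]$-module of dimension $>b$, then $\nu(W)\geq1$.
\end{lem}

\begin{proof}
Suppose that $\nu(W)=0$. Twisting by ${\rm Aut}(L/k)$, we see that for \emph{every} $Q$ in $\mc Q$, every morphism $W_L\ra Q^-$ factors through a direct sum of modules in $\mc Q$.

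Consider $f:W_L\ra Q$ with $Q$ in $\mc Q$. As $k$ is algebraically closed, $W_L$ is indecomposable. Its dimension exceeds $b$, so $f$ is not a split epimorphism and factors through $Q^-$. Therefore $f=\sum g_if_i$, where $f_i:W_L\ra Q_i'$, the $Q_i'$ are in $\mc Q$, and each $g_i:Q_i'\ra Q$ factors through $Q^-$. In particular no $g_i$ is an isomorphism.

Apply the same to the $f_i$, and so on. After $2^b-1$ steps the Harada-Sai Lemma gives $f=0$. Thus $\Hom_G(W_L,L[G])=0$, which is absurd.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{upper}
There is a coherent sheaf $\mc T$ on $Y$ of dimension $\leq d-1$ such that $\nu(V_\M(\E))\leq\chi(\mc T\otimes\M)$ for $\M\gg0$.
\end{lem}

\begin{proof}
Let $T$ be the right exact functor of coinvariants $(U^\vee\otimes_L\,\cdot\,)_G$, and put $V=V_\M(\E)$. The space $T(V_L)$ is naturally dual to $\Hom_G(V_L,U)$. So $\nu(V)$ is the dimension of
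$$T^0=\{u\in T(V_L)\ :\ T(f)(u)=0\text{ for all }Q\in\mc Q\text{ and all }f:V_L\ra Q\}.$$

The coherent sheaf $T(\E_L)$ on $Y_L$ is the cokernel of a morphism $\bigoplus_gU^\vee\otimes\E_L\ra U^\vee\otimes\E_L$. Nefness is preserved by extension of the base field. Fujita's theorem on $Y_L$, for the kernel and the image of this morphism, therefore gives
$$T(V_L)=H^0(Y_L,T(\E_L)\otimes\M)\qquad\text{for }\M\gg0.$$

Let $u\in T^0$ and fix $\eta$. A trivialization of $\M$ at $\eta$ yields, for every $\sigma$, morphisms
$$V_L\ra\E_\eta\otimes_kL\ra\E_\sigma.$$
The module $P=T(\E_\eta\otimes_kL)$ is finitely generated over the domain $B=K_\eta\otimes_kL$, and $P\otimes_{B,\sigma}L=T(\E_\sigma)$. As $u\in T^0$, its image in $P$ vanishes in all these fibres.

Now $B$ is a localization of $L[x_1,\ldots,x_d]$, and the $\sigma$ correspond to the points of $L^d$ whose coordinates are algebraically independent over $k$. These points are Zariski dense, because $L$ has infinite transcendence degree. Since $P$ is generically free, the image of $u$ in $P$ is torsion. The base change to $L$ of the closure of $\eta$ is irreducible, and the nonzero elements of $B$ are invertible at its generic point. So the section $u$ vanishes at that point.

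This holds for all $\eta$. Hence $T^0\subset H^0(Y_L,\mc T'\otimes\M)$, where $\mc T'$ is the largest coherent subsheaf of $T(\E_L)$ of dimension $\leq d-1$. For $\M\gg0$ this gives $\nu(V)\leq\chi(\mc T'\otimes\M)$.

Finally, $\mc T'$ comes from a sheaf on $Y\times{\rm Spec}\,S$ which is flat over a finitely generated $k$-subalgebra $S$ of $L$. Let $\mc T$ be its fibre at a closed point of ${\rm Spec}\,S$. Then $\chi(\mc T\otimes\M)=\chi(\mc T'\otimes\M)$ for all $\M$, and in particular $\dim\mc T=\dim\mc T'$.
\end{proof}

\section{Applications}\label{S5}

\subsection{Galois modules in arbitrary dimension}\label{proofs}

Put $\E=\pi_*\F$, take $Z'$ as in Proposition \ref{loc}, and let $\bar\E=\E\otimes\OO_{Z'}$. This family has dimension $\leq e$.

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{loc} (ii), the indecomposables outside $\mc C$ have the same multiplicities in $V_\M(\E)$ and in $V_\N(\E)$. The multiplicities of the finitely many elements of $\mc C$ are given by Proposition \ref{RR}.
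\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Let $b$ and $\mc T$ be given by Theorem \ref{count} for $\bar\E$ and $d=\max(e,0)$. Increase $b$ so that it bounds the dimensions in $\mc C$. By Proposition \ref{loc} (i), for $\M\gg0$ the module $V_\M(\E)$ has at most $\chi(\mc T\otimes\M)$ summands of dimension $>b$. The other assertions are Proposition \ref{RR} for $\E$, with $a=a_{\dim X}$.

(ii) Here $\chi(\mc T\otimes\M)$ is a constant $s_0$. Any finite set of indecomposables with $\mc S_W(\E)\neq0$ occurs in $V_{\OO_Y(n)}(\E)$ for large $n$. So at most $s_0$ such indecomposables have dimension $>b$, and there are finitely many in all by Proposition \ref{RR} (ii). The same is true for $\bar\E$.

Let $\mc W$ be the finite set consisting of $\mc C$ and of the $W$ for which $\mc S_W(\E)$ or $\mc S_W(\bar\E)$ is nonzero. For $\M\gg0$, each $W$ in $\mc W$ has multiplicity $\chi(\mc S_W(\E)\otimes\M)$ in $V_\M(\E)$. Any other indecomposable summand $R$ of $V_\M(\E)$ occurs in $V_\M(\bar\E)$, although $\mc S_R(\bar\E)=0$. If $\M\geq n$, then Proposition \ref{RR} (i) for $\bar\E$, with $a_1=1$, forces $\dim R>n/c$. For large $n$ this exceeds $b$, so there are at most $s_0$ such summands.
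\end{proof}

\begin{cor}\label{curves}
Formula \eqref{borne} holds for every finite group acting faithfully on an integral projective curve.
\end{cor}

\begin{proof}
The scheme $Z'$ is finite, so Theorem \ref{A} applies to all $\M$ and $\N$ of large degree. By Riemann-Roch the exponent of $W$ is $(\deg\M-\deg\N)\,{\rm rk}\,\mc S_W(\OO_X)$. By the normal basis theorem the generic stalk of $\pi_*\OO_X$ is $k(Y)\otimes_kk[G]$. Hence ${\rm rk}\,\mc S_W(\OO_X)$ is the multiplicity of $W$ in $k[G]$.
\end{proof}

\subsection{Optimality of the exponent}\label{optimal}

In this paragraph we allow infinite dimensional modules.

\subsubsection{Direct sums of finite dimensional modules}

For a finite dimensional module $A$, let $\Add A$ be the class of arbitrary direct sums of indecomposable summands of $A$. We recall a standard fact.

\begin{lem}\label{add}
The class $\Add A$ is stable under direct summands and filtered colimits.
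\end{lem}

\begin{proof}
Over the artinian ring $\Lambda=\End_G(A)$, every flat module is a direct sum of finitely generated projective modules. So $V$ is in $\Add A$ if and only if $\Hom_G(A,V)$ is flat over $\Lambda$ and $\Hom_G(A,V)\otimes_\Lambda A\ra V$ is bijective. Both conditions pass to direct summands and filtered colimits.
\end{proof}

\subsubsection{A local extension}

We use the equations studied in \cite{Ga2}, with a transcendental parameter. Let $O_0=k(u)[[t]]$, with fraction field $K_0$, and let $K_1=K_0(y_1,y_2)$, where
$$y_1^p-y_1=t^{-p-1},\qquad y_2^p-y_2=u^pt^{-p-1}.$$
This is a Galois extension with group $\langle\sigma_1,\sigma_2\rangle\simeq(\mathbb Z/p)^2$, where $\sigma_iy_j=y_j+\delta_{ij}$. Let $O_1$ be its ring of integers.

\begin{lem}\label{local}
The $k[(\mathbb Z/p)^2]$-module $O_1$ is not a direct sum of finite dimensional modules.
\end{lem}

\begin{proof}
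For a module $V$, let $\rho(V)$ be the space of pairs $((\sigma_1-1)x,(\sigma_2-1)x)$, with $x\in V$, whose two entries are invariant. Let $B(V)$ be its second projection, and $B_0(V)=\{\beta:(0,\beta)\in\rho(V)\}$. These constructions commute with direct sums.

Put $z=y_2-uy_1$, so that $z^p-z=(u-u^p)y_1$. For the valuation with $v(t)=1$ we get $v(y_1)=-(p+1)/p$ and $v(z)=-(p+1)/p^2$. The elements $x\in K_1$ with $(\sigma_1-1)x=\alpha$ and $(\sigma_2-1)x=\beta$ in $K_0$ are the
$$\gamma+\alpha y_1+\beta y_2=\gamma+(\alpha+u\beta)y_1+\beta z,\qquad\gamma\in K_0.$$
The nonzero terms on the right have distinct valuations modulo $\mathbb Z$. Therefore
$$\rho(O_1)=\{(\alpha,\beta):\beta\in tO_0,\ \alpha+u\beta\in t^2O_0\}.$$
So $B(O_1)/B_0(O_1)=tO_0/t^2O_0\simeq k(u)$, and on this space the relation $\beta\mapsto\alpha$ induces multiplication by $-u$.

If $O_1=\bigoplus V_i$, the subspaces $B(V_i)/B_0(V_i)$ are stable under this map and their sum is $k(u)$. But no nonzero finite dimensional $k$-subspace of $k(u)$ is stable under multiplication by $u$.
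\end{proof}

\subsubsection{Proof of Theorem \ref{C}}

We first construct a surface. A $p$-Sylow $P$ of $G$, not being cyclic, has a quotient $P/\Phi\simeq(\mathbb Z/p)^2$. The absolute Galois group $\Gamma$ of $K_0$ has $p$-cohomological dimension at most $1$. Hence the surjection $\Gamma\ra P/\Phi$ defined by $K_1$ lifts to a continuous homomorphism $\varphi:\Gamma\ra P$ (\cite{Se}, II.2.2 and I.3.4). Embed $G$ in the symmetric group $\mathfrak S_m$, where $m=\#G$. Then $\varphi$ defines an \'etale $K_0$-algebra $K_0[T]/(f_0)$ of degree $m$.

By weak approximation and Krasner's Lemma, there is a monic $f\in k(u,t)[T]$ of degree $m$ which defines this algebra at the place $t=0$, and whose irreducible factors at three other places $t=\lambda$ have degrees $(m)$, $(m-1,1)$ and $(2,1,\ldots,1)$. Its Galois group is doubly transitive and contains a transposition, so it is $\mathfrak S_m$.

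Let $X$ be the minimal resolution of the normalization of $\mathbb P^1\times\mathbb P^1$ in the splitting field of $f$. It is a smooth connected projective surface on which $\mathfrak S_m$, and hence $G$, acts faithfully. For a suitable point $\xi$ above the generic point of the line $t=0$, the decomposition group is $P'=\varphi(\Gamma)\subset G$, and the ring of invariants of $\widehat\OO_{X,\xi}$ under $P'\cap\Phi$ is $O_1$.

Apply Theorem \ref{B} (ii) to $\F=\OO_X$ and $\M=\OO_Y(n)$, where $Y=X/G$. We claim that $s\geq1$ for all large $n$. If not, there is a finite dimensional module $A$ such that $H^0(X,\pi^*\OO_Y(n))$ is in $\Add A$ for infinitely many $n$.

Let $Y_0$ be the complement of a hyperplane section not containing $\eta=\pi(\xi)$. The module $H^0(Y_0,\pi_*\OO_X)$ is a filtered colimit of the preceding ones, so it is in $\Add A$. By Lazard's theorem, the flat $\OO_Y(Y_0)$-module $\widehat\OO_{Y,\eta}$ is a filtered colimit of finite free modules. So $\Add A$ contains
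$$H^0(Y_0,\pi_*\OO_X)\otimes_{\OO_Y(Y_0)}\widehat\OO_{Y,\eta}=\prod_{\pi(\xi')=\eta}\widehat\OO_{X,\xi'}.$$
By Lemma \ref{add} for the group $P'$, the direct summand $\widehat\OO_{X,\xi}$ is a direct sum of finite dimensional $k[P']$-modules. Taking invariants under $P'\cap\Phi$ contradicts Lemma \ref{local}.

This proves the Theorem for $e=1$. In general, take $X\times\mathbb P^{e-1}$, with trivial action on the second factor, and the sheaf $\OO_Y(1)\boxtimes\OO(1)$. In degree $n$ this multiplies all the multiplicities by $\binom{n+e-1}{e-1}$. \qed

\subsection{The large summands have moduli}\label{moduli}

Let $B$ be a smooth plane cubic, with homogeneous coordinates $x_1,x_2,x_3$. Let $X$ be the ruled surface obtained by adding a section at infinity $\Sigma$ to the total space of $\OO_B(1)$, and let $z$ be the tautological fibre coordinate. The group $G=(\mathbb Z/p)^3$, of order $q=p^3$, acts by $\sigma_iz=z+x_i$. The monic polynomial $N=\prod_{g\in G}gz$ identifies $Y$ with the ruled surface attached in the same way to $\OO_B(q)$. Its section at infinity $\Sigma'\simeq B$ satisfies $\pi^*\Sigma'=q\Sigma$.

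\begin{prop}
For $\M\gg0$, the module $H^0(X,\OO_X(\Sigma)\otimes\pi^*\M)$ has an indecomposable summand whose isomorphism class determines $\M_{|\Sigma'}$. Consequently, infinitely many non-isomorphic modules arise from each sufficiently positive numerical class.
\end{prop}

\begin{proof}
Write $\M$ as the tensor product of $\OO_Y(j\Sigma')$ and of the pull-back of a sheaf $\M_1$ on $B$. Put $\mc L=\M_{|\Sigma'}=\M_1(-qj)$. For $\M\gg0$ we have $j>0$ and $\deg\mc L>6$. Our module is $\bigoplus_{i=0}^{qj+1}H^0(B,\M_1(-i))z^i$. Euclidean division by the invariant polynomial $N^j$ splits off the summand
$$R(\mc L)=H^0(B,\mc L(-1))z\oplus H^0(B,\mc L).$$
Its invariants are $H^0(B,\mc L)$, and the $\sigma_i-1$ induce the multiplication maps $x_i:H^0(\mc L(-1))\ra H^0(\mc L)$.

As $\mc L(-1)$ is $0$-regular, the graded module $\bigoplus_{n\geq-1}H^0(\mc L(n))$ is generated in degree $-1$, with linear relations. So a morphism $R(\mc L)\ra R(\mc L')$ induces functorially a morphism $\mc L\ra\mc L'$, and $R(\mc L)$ determines $\mc L$. The kernel of $\End_G(R(\mc L))\ra\End(\mc L)=k$ has square zero, so $R(\mc L)$ is indecomposable. For the last assertion, twist $\M$ by ${\rm Pic}^0B$.
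\end{proof}

Thus the hypothesis on $Z'$ in Theorem \ref{A} cannot be replaced by numerical equivalence.

\subsection{The range of the formula}\label{range}

Let $G=\langle\sigma_1,\sigma_2\rangle\simeq(\mathbb Z/p)^2$ act trivially on $X=Y$, so that coherent $G$-sheaves are families. A pair of linear maps $\alpha,\beta:A\ra B$ defines a module $A\oplus B$, on which $\sigma_1-1$ and $\sigma_2-1$ act by $\alpha$ and $\beta$ on $A$ and by zero on $B$. The same goes for sheaves. For $i\geq0$, the pair $x,y:k[x,y]_{i-1}\ra k[x,y]_i$ gives an indecomposable $U_i$ of dimension $2i+1$.

On $\mathbb P^2$, the family $\E$ defined by $x,y:\OO(-1)\ra\OO$ has $H^0(\E(n))\simeq U_0\oplus\cdots\oplus U_n$. So Theorem \ref{B} (ii) does not extend to $e=2$.

The next example combines an ideal of G.~Caviglia \cite{Ca} with auxiliary variables, used as in \cite{Ka}.

\begin{prop}
There is a family on $\mathbb P^5$ for which Theorem \ref{B} (i) fails with any exponent $a<2$.
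\end{prop}

\begin{proof}
Let $S_0=k[x,y,z,w]$, $S=S_0[u,v]$, $B=S^4$ and
$$A=\{f\in S^4:\ xf_1+yf_2+xf_3-yf_4\equiv0\bmod u,\quad f_3\equiv f_4\bmod v\}.$$
Let $\alpha=u(x+y+z+w)$ and $\beta=v\,{\rm diag}(x,y,z,w)$, and let $\E$ be the family defined by $\alpha,\beta:A(-2)\ra B$. For large $n$ we have $H^0(\E(n))=A_{n-2}\oplus B_n$. Every nonzero linear combination of $\alpha$ and $\beta$ is injective. By Kronecker's classification of pencils, this module is therefore of the form $\bigoplus_iU_i^{\oplus m_i(n)}$.

For $j\geq2$, let $\kappa_j(n)$ be the dimension of the space of chains $f^0,\ldots,f^j$ in $A_{n-2}$ with $\alpha f^i=\beta f^{i+1}$. A summand $U_i$ contributes $\max(0,i-j)$, whence
$$\kappa_j(n)=(j+1)\dim A_{n-2}-j\dim B_n+\sum_{i<j}(j-i)m_i(n).$$
If Theorem \ref{B} (i) holds with exponent $a$, then $\kappa_j(n)$ is a polynomial in $n$ for $n\geq c'j^a$, with $c'$ independent of $j$. It is thus enough to show that, for large $j$, the rational function $\sum_n\kappa_j(n)T^n$ has degree at least $j^2$.

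The chains are the $f^i=\alpha^i\beta^{j-i}h$, where $h\in S^4$ satisfies
$$x^{j+1}h_1+y^{j+1}h_2+xz^jh_3-yw^jh_4\equiv0\bmod u,\qquad h_3\equiv h_4\bmod v.$$
Expand $h$ in powers of $u$ and $v$. The coefficient of a non-constant monomial is subject to at most one of the two conditions. It ranges over a free $S_0$-module or over the syzygies of four monomials of degree $j+1$. By the Taylor resolution, these coefficients contribute a rational function of degree $O(j)$.

The constant term ranges over the syzygies of $I=(x^{j+1},y^{j+1},\theta)$, where $\theta=xz^j-yw^j$. Let $K$ be the kernel of $\theta$ on $S_0/(x^{j+1},y^{j+1})$. Up to a shift by a nonnegative power of $T$ and terms of degree $O(j)$, the contribution of these syzygies is the Hilbert series of $S_0/I$, and hence that of $K$.

In $(x,y)$-degree $<j$, multiplication by $\theta$ is injective. In $(x,y)$-degree $j+i$, for $0\leq i\leq j$, it is a bidiagonal $(j-i)\times(j-i+1)$ matrix with entries $z^j$ and $-w^j$. Its kernel is free over $k[z,w]$ on one generator, of total degree $j+i+j(j-i)$. So the Hilbert series of $K$ has degree $j^2+j-2\geq j^2$, as required.
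\end{proof}

\subsection{Noether criterion for the multiplicity sheaves}

We end with a version of \cite{Bo}, Theorem 1.2, for all groups and dimensions. The link between vertices and fixed points is studied, for graded rings, in \cite{Sy2}.

\begin{prop}
For a subgroup $H$ of $G$, the following are equivalent:

(i) every $p$-subgroup of $G$ with a fixed point in $X$ is conjugate to a subgroup of $H$;

(ii) for every coherent $G$-sheaf $\F$, every $W$ with $\mc S_W(\F)\neq0$ is relatively $H$-projective;

(iii) every $W$ with $\mc S_W(\OO_X)\neq0$ is relatively $H$-projective.
\end{prop}

\begin{proof}
Assume (i). By Lemma \ref{trace} we can write $1=\Tr_H^Gu$ locally on $Y$. A morphism $f$ from $W$ to local sections of $\pi_*\F$ then equals $\Tr_H^G(uf)$, so it factors through the canonical map $W\ra\Ind_H^GW$. If $W$ is not relatively $H$-projective, this map does not split. Then $f$ factors through $W^+$, and $\mc S_W(\F)=0$. This gives (ii), which implies (iii).

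Assume (iii), and let a $p$-subgroup $P$ fix a closed point $x$. By the proof of Lemma \ref{trace} and Serre vanishing, for large $n$ there is a $G_x$-invariant section of $\pi^*\OO_Y(n)$ which is nonzero at $x$ and zero on the rest of the orbit. It splits the evaluation map $H^0(X,\pi^*\OO_Y(n))\ra k[G/G_x]$. By Proposition \ref{RR} and (iii), $k[G/G_x]$ is relatively $H$-projective. Its restriction to $P$ has a trivial summand, whose vertex is $P$. Mackey's formula now shows that $P$ lies in a conjugate of $H$.
\end{proof}

\end{document}
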